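\documentclass[a4paper,reqno,oneside,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title{Fibrewise Anosov flows over non-algebraic three-dimensional flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D20, 57R30, 11R27, 11R18}
\keywords{Anosov flow, torus bundle, flat bundle, number fields}

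\begin{document}

\begin{abstract}
A fibrewise Anosov flow is a flow on a torus bundle which covers an Anosov flow and is hyperbolic along the fibres. In all the examples known so far with a three-dimensional base, the base flow is algebraic: up to finite covers, it is a suspension or a geodesic flow. In this paper we construct infinitely many non-algebraic Anosov flows in dimension $3$, both transitive and non-transitive, which are bases of affine fibrewise Anosov flows. The fibre is $\TT^4$, and no smaller torus is possible. The bundles are glued by means of the units of the twelfth cyclotomic field. We also show that the Bonatti--Langevin flow, which had been proposed as a candidate, is not the base of any affine fibrewise Anosov flow.
\end{abstract}

\maketitle

\section{Introduction}

The classical Anosov flows on closed $3$-manifolds are the suspensions of hyperbolic automorphisms of $\TT^2$ and the geodesic flows of hyperbolic surfaces. Many other examples have been obtained from them by surgery, starting with those of Franks and Williams \cite{FW}, Handel and Thurston \cite{HT}, and Bonatti and Langevin \cite{BL}. A general gluing theorem is due to B\'eguin, Bonatti and Yu \cite{BBY}. In higher dimensions, examples are much scarcer.

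A natural way to raise the dimension is to lift a flow to a torus bundle, in such a way that the lift is hyperbolic along the fibres. Tomter \cite{Tom} did this for the geodesic flows of arithmetic surfaces, and Franks and Williams proposed to do it for their non-transitive flow. Barthelm\'e, Bonatti, Gogolev and Rodriguez Hertz \cite{BBGR} found that this proposal does not work, and began a systematic study of these {\em fibrewise Anosov flows}. They proved that, over a three-dimensional base, such a flow is a suspension or has stable and unstable bundles of equal ranks. Their work left the following question open: {\em can a non-algebraic Anosov flow on a $3$-manifold be the base of a fibrewise Anosov flow?}

The subsequent results on this question are negative. Paulet and Zhang \cite{PZ} proved that a base cannot have infinitely many closed orbits in one free homotopy class, which excludes the non-algebraic $\RR$-covered flows. They record the existence problem as open, and point to the Bonatti--Langevin flow as a promising candidate. With a base of dimension $4$, Zhang \cite{Zha} recently constructed fibrewise Anosov flows over the exotic flows of Fenley, Mann and Potrie \cite{FMP}.

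Our goal is to answer the question in the affirmative. The difficulty is to find a representation of the fundamental group which is both hyperbolic along the flow and integral. We take the way around it from Flamencourt's construction of locally conformally product manifolds \cite[Section 4]{Fla}. There, torus bundles are built from commuting integer matrices given by units of a number field, and these matrices act by similarities on the summands attached to the places of the field. In our setting the abelian group is the fundamental group of a torus transverse to the flow. One unit gives the holonomy along this torus, and a second one is used to glue the bundles on its two sides. The second unit rotates the two complex places by different angles, and this separates the stable spaces from the unstable ones.

The paper is organized as follows. Section~\ref{secprel} contains the definitions, the arithmetic data and some facts on the geodesic flow.

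In Section~\ref{secprop} we give a finite-time criterion of hyperbolicity and two restrictions on affine fibrewise Anosov flows. The fibre has dimension at least $4$ unless the base is a suspension (Proposition~\ref{dimfibre}), and certain transverse tori cannot occur in a base (Proposition~\ref{obstruction}). The second restriction excludes the Bonatti--Langevin flow (Corollary~\ref{corBL}).

Section~\ref{secex} contains the main result, Theorem~\ref{main}: there are infinitely many transitive, and infinitely many non-transitive, non-algebraic Anosov flows on closed $3$-manifolds which are bases of affine fibrewise Anosov flows with fibre $\TT^4$. The surgery producing the bases is not new. It is the one of Franks and Williams, and its transitive version is the ``blow-up, excise and glue'' surgery of \cite{BBY}. We nevertheless prove the Anosov property, because one argument treats the base and the fibres at the same time.

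\section{Preliminaries}\label{secprel}

\subsection{Fibrewise Anosov flows}
Let $\varphi$ be a flow on a compact space, and let $\Phi$ be a continuous linear flow covering $\varphi$ on a normed vector bundle $E$. We say that $\Phi$ is {\em hyperbolic} if there are a continuous invariant splitting $E=E^s\oplus E^u$ and constants $C,\mu>0$ such that
\[
|\Phi^s v|\le Ce^{-\mu s}|v| \quad (v\in E^s), \qquad |\Phi^{-s} v|\le Ce^{-\mu s}|v| \quad (v\in E^u)
\]
for all $s\ge0$. Then $E^s$ (resp. $E^u$) is the set of vectors whose forward (resp. backward) orbit is bounded.

The flow of a nowhere vanishing vector field $Z$ on a closed manifold $M$ is Anosov if and only if the linear flow induced on the normal bundle $\nu:=TM/\RR Z$ is hyperbolic \cite{Doe}. In dimension $3$, we call it {\em algebraic} if its lift to some finite cover is orbit equivalent to a suspension or to a finite cover of the geodesic flow of a closed hyperbolic surface.

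We will use the spectral decomposition of Anosov flows, for which we refer to \cite{FH}. The non-wandering set is a finite disjoint union of basic sets, each of which is transitive and has dense closed orbits. Two closed orbits joined by heteroclinic orbits in both directions lie in the same basic set. At least one basic set is an {\em attractor}, i.e. a union of weak unstable leaves, and at least one is a {\em repeller}, i.e. a union of weak stable leaves.

\begin{definition}
Let $\varphi$ be an Anosov flow on a closed connected manifold $M$. An affine fibrewise Anosov flow with base $\varphi$ is a flow on an affine $\TT^d$-bundle over $M$, $d\ge1$, which covers $\varphi$, maps fibres to fibres affinely, and is hyperbolic on the vertical tangent bundle.
\end{definition}

The linear part of the monodromy is a morphism $\rho:\pi_1(M)\to\GL_d(\ZZ)$, which defines a flat vector bundle $E_\rho$ with a parallel lattice. Since $\GL_d(\ZZ)$ is discrete, the vertical derivative of the flow is the parallel transport of $E_\rho$ along the orbits of $\varphi$. Conversely, any such $\rho$ defines the torus bundle
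\[
Q(M,\rho):=(\widetilde M\times\RR^d)/(\ZZ^d\rtimes_\rho\pi_1(M)),
\]
to which $\varphi$ lifts horizontally. The tangent bundle of $Q(M,\rho)$ is the invariant direct sum of the pull-backs of $TM$ and $E_\rho$. We thus have:

\begin{lemma}\label{reduction}
An Anosov flow $\varphi$ is the base of an affine fibrewise Anosov flow with fibre $\TT^d$ if and only if there is $\rho:\pi_1(M)\to\GL_d(\ZZ)$ such that the parallel transport of $E_\rho$ along $\varphi$ is hyperbolic. In this case the horizontal lift of $\varphi$ to $Q(M,\rho)$ is an Anosov flow.
\end{lemma}

\subsection{Number theory}\label{secnt}
Let $F:=\QQ(i,\sqrt3)$ be the twelfth cyclotomic field, and let $\mathcal O_F$ be its ring of integers. Let $\sigma$ be the automorphism of $F$ fixing $i$ and changing the sign of $\sqrt3$. The embeddings $\mathrm{id}$ and $\sigma$ represent the two complex places of $F$, so
\[
\Lambda:=\{(z,i\sigma(z))\mid z\in\mathcal O_F\}
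\]
is a lattice of rank $4$ in $\CC^2$. For $p\in\mathcal O_F$ we set
\[
D(p):=\begin{pmatrix}p&0\\0&\sigma(p)\end{pmatrix},\qquad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
These matrices preserve $\Lambda$, since they act on it by $z\mapsto pz$ and $z\mapsto-i\sigma(z)$ respectively. We need two units of $F$: the real unit $2+\sqrt3$, and $\zeta:=e^{2i\pi/3}$, for which $\sigma(\zeta)=\bar\zeta$.

The matrices $D(p)+D(q)J$ with $p,q\in\ZZ[\sqrt3]$ form an order in the quaternion algebra $(3,-1)_\QQ\subset M_2(\RR)$. This is a division algebra, because $3$ is not a sum of two rational squares. The elements of determinant $1$ of this order therefore form a cocompact lattice of $\SL_2(\RR)$ \cite[Chapter 5]{Kat}. We fix a torsion-free subgroup $\Pi$ of finite index in this lattice. Then $\Pi$ preserves $\Lambda$, and $\Sigma_*:=\Pi\backslash\HH^2$ is a closed orientable hyperbolic surface.

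A power of $D(2+\sqrt3)$ lies in $\Pi$. Hence the stabilizer in $\Pi$ of the imaginary axis is generated by an element
\[
\gamma=\pm\diag(e^{\ell/2},e^{-\ell/2}),\qquad \ell>0.
\]
Our gluing matrix is $g:=JD(\zeta)$. It satisfies
\begin{equation}\label{propg}
g\Lambda=\Lambda,\qquad g\gamma=\gamma^{-1}g,\qquad g(v_1,v_2)=(-\bar\zeta v_2,\zeta v_1).
\end{equation}

\subsection{The geodesic flow}\label{secgeo}
Let $X$ be the geodesic vector field on $T^1\HH^2$, which we endow with the Sasaki metric. For a point of $T^1\HH^2$, we denote by $z$ its base point in the upper half-plane, and by $a$ and $b$ the backward and forward endpoints of its geodesic, in $\RR\cup\{\infty\}$.

We consider two linear flows, both denoted by $\Phi$. The first one lives on the normal bundle $\nu$. The second one is the parallel transport of the flat bundle $E:=T^1\HH^2\times\CC^2$, where the norm of $v$ over $z=h\cdot i$, $h\in\SL_2(\RR)$, is $|h^{-1}v|$. Both descend to the unit tangent bundle of any cover of $\Sigma_*$, and there $E$ carries the parallel lattice $\Lambda$. Each bundle is the orthogonal sum of two invariant lines $L^s$ and $L^u$ (complex lines in the case of $E$), on which $\Phi^s$ multiplies the norm by
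\begin{equation}\label{rates}
e^{-\kappa s}\ \text{ and }\ e^{\kappa s}\ \text{ respectively, where $\kappa=1$ for $\nu$ and $\kappa=1/2$ for $E$.}
\end{equation}
These lines are
\begin{equation}\label{lines}
L^s=\ker db,\quad L^u=\ker da\quad\text{in }\nu,\qquad L^s=\CC(b,1),\quad L^u=\CC(a,1)\quad\text{in }E,
\end{equation}
where $\CC(\infty,1)$ stands for $\CC(1,0)$.

On the invariant open set $\{a\ne\infty,\ b\neq0\}$ we use the coordinates
\[
t:=\ln\frac{\operatorname{Im}z}{|1-z/b|^2},\qquad x:=ae^{-t},\qquad y:=e^t/b,
\]
which range over $\{xy\neq1\}$. The function $t$ is a Busemann function centred at $b$, so it increases at unit speed along the flow. Consequently,
\[
X=\partial_t-x\partial_x+y\partial_y,\qquad \gamma\cdot(x,y,t)=(x,y,t+\ell).
\]
We set $r:=\sqrt{x^2+y^2}$. The line $\{r=0\}$ projects to a closed orbit of $T^1\Sigma_*$, which we also denote by $\gamma$. On $\{r\le1/2\}$, by compactness and invariance under the diagonal matrices, the norm of $E$ is uniformly comparable to
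\begin{equation}\label{normtube}
\big(e^{-t}|v_1|^2+e^{t}|v_2|^2\big)^{1/2}.
\end{equation}

We now fix some data which will only be used to prove transitivity. Let $W^s_1(q)$ and $W^u_1(q)$ be the closed balls of radius $1$ around $q$ in its weak stable and weak unstable leaves for $X$. By transversality and homogeneity, there are $\delta,\eta>0$ such that:
\begin{itemize}
\item[$(G_1)$] if $d(q,q')\le3\delta$, then $W^u_1(q)$ meets $W^s_1(q')$;
\item[$(G_2)$] if $d(p,q)\le\delta$, then $W^s_1(q)$ (resp. $W^u_1(q)$) meets every unit speed $C^1$ curve $c:[-1,1]\to T^1\HH^2$ with $c(0)=p$ which makes an angle at most $\eta$ with the strong unstable (resp. strong stable) direction.
\end{itemize}
Choose a closed orbit $O_*\neq\gamma$ which is $\delta$-dense in $T^1\Sigma_*$. Let $\mathcal K$ be the closure of the union of the forward orbits of the sets $W^s_1(q)$ and of the backward orbits of the sets $W^u_1(q)$, for $q\in O_*$. This compact set lies in the union of the weak stable and weak unstable leaves of $O_*$, so it is disjoint from $\gamma$.

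We fix $\varepsilon\in(0,1/2)$ so small that the {\em tube} $N:=\{r\le\varepsilon\}$ lies over the $1$-neighbourhood of the imaginary axis, and that its projection to $T^1\Sigma_*$ is disjoint from $\mathcal K$.

\section{Properties of fibrewise Anosov flows}\label{secprop}

\subsection{A criterion of hyperbolicity}
The next lemma is a finite-time form of the criteria of Sacker and Sell \cite{SS} and Ma\~n\'e \cite{Man}. Its assumptions only involve orbit segments of bounded length, which will allow us to check them on a model.

\begin{lemma}\label{criterion}
Let $\Phi$ be a linear flow on a real or complex normed bundle $E$ of rank $2$, covering a flow $\varphi$ on a compact space. Assume that there are $T,T'>0$ and $K\geq 1$ such that:
\begin{itemize}
\item[$(C_1)$] $\max_{|s|\le T}|\Phi^sv|\ge2|v|$ for every $v$;
\item[$(C_2)$] $|\Phi^sv|\le K|v|$ for every $v$ and every $|s|\le T$;
\item[$(C_3)$] for every point $p$ and each choice of sign, there are $v\in E_p$ and $s\in[0,T']$ with $|\Phi^{\pm s}v|>K|v|$.
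\end{itemize}
Then $\Phi$ is hyperbolic, and $E^s$ and $E^u$ have rank one. Moreover, $|\Phi^sv|\le K|v|$ if $v\in E^s$ and $s\geq0$, or if $v\in E^u$ and $s\le0$.
\end{lemma}
\begin{proof}
Let $v\ne0$ and $t\ge0$. By $(C_1)$, the maximum of $|\Phi^sv|$ on $[0,t]$ is attained within distance $T$ of an endpoint. Hence $(C_2)$ gives
\begin{equation}\label{convex}
\max_{0\le s\le t}|\Phi^sv|\le K\max(|v|,|\Phi^tv|).
\end{equation}

Let $E^s$ and $E^u$ be the sets of vectors with bounded forward and backward orbit respectively. By $(C_1)$, a vector with bounded orbit is zero, so $E^s\cap E^u=0$. For $v\in E^s$, put $S(t):=\sup_{s\ge t}|\Phi^sv|$. By $(C_1)$ we have $S(t+T)\le S(t)/2$. Thus $S(0)$ is attained on $[0,T]$, so $S(0)\le K|v|$ and
\[
|\Phi^sv|\le2K\,2^{-s/T}|v|\qquad(s\ge0).
\]
In particular $E^s$ is closed. The same holds for $E^u$ in negative time.

We claim that $E^s_p\ne0$ for every $p$. Let $t\ge T'$. By $(C_3)$, there are a vector $w$ over $\varphi^t(p)$ and $s\in[0,t]$ with $|\Phi^{-s}w|>K|w|$. Applying \eqref{convex} to $v:=\Phi^{-t}w$, we get $|v|>|w|$. We may normalize so that $|v|=1$, and then \eqref{convex} gives $|\Phi^sv|\le K$ on $[0,t]$. Letting $t\to\infty$ along a subsequence, we obtain a unit vector of $E^s_p$.

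Likewise $E^u_p\ne0$. Hence $E^s_p$ and $E^u_p$ are complementary lines. They depend continuously on $p$ because $E^s$ and $E^u$ are closed.
\end{proof}

\subsection{Dimension of the fibre}
The following restriction should be compared with the dichotomy of \cite{BBGR}. We include its short proof, since it shows that the fibre in Theorem~\ref{main} is as small as possible.

\begin{prop}\label{dimfibre}
If an Anosov flow on a closed $3$-manifold is the base of an affine fibrewise Anosov flow with fibre $\TT^d$ and $d\le3$, then it is orbit equivalent to a suspension.
\end{prop}
\begin{proof}
The non-zero vectors of the parallel lattice of $E_\rho$ have norms bounded from below, so none of them lies in $E^s$ or $E^u$. In particular, both subbundles are proper. Since $d\le3$, after reversing the flow if necessary, $E^s$ is a field of hyperplanes. We view it as a continuous map from $\widetilde M$ to the space of hyperplanes of $\RR^d$.

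This map is constant. Otherwise, there is a continuous path of linear forms $f_\tau$, $\tau\in[0,1]$, whose kernels are values of $E^s$ and such that $f_0$ and $f_1$ are independent. The open cone $\{f_0>0>f_1\}$ contains some $v\in\ZZ^d$. Then $f_\tau(v)=0$ for some $\tau$, which is a contradiction.

Thus $E_\rho/E^s$ is a flat line bundle which is uniformly expanded by the flow. Choose a smooth norm on it, and let $f:\widetilde M\to\RR$ be the logarithm of the norm of a non-zero parallel section. The form $df$ descends to $M$, and $f\circ\varphi^{s}-f\ge1$ for some $s>0$. The average of $(\varphi^\tau)^*df$ over $\tau\in[0,s]$ is then a closed $1$-form which is positive on the flow direction. Hence the flow has a global cross-section \cite{Sch}.
\end{proof}

\subsection{Transverse tori}
Let $S$ be an embedded torus transverse to an Anosov flow on a closed $3$-manifold. The weak foliations induce on $S$ a stable and an unstable foliation. A closed leaf of one of them is transverse to the flow inside the weak leaf containing it, so it does not bound a disc there. It is therefore freely homotopic, in this weak leaf, to a non-zero power of a closed orbit. Its {\em dynamical orientation} is the one for which this power is positive.

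\begin{prop}\label{obstruction}
Assume that $S$ contains two closed stable leaves $c_1,c_2$ whose dynamical orientations give opposite classes in $H_1(S,\ZZ)$, and a closed unstable leaf $c$ meeting both. Then the flow is not the base of an affine fibrewise Anosov flow.
\end{prop}
\begin{proof}
Suppose that the parallel transport of $E_\rho$ is hyperbolic. The forward images of a path in a weak stable leaf have bounded lengths, so parallel transport along such a path preserves the vectors with bounded forward orbit. Thus $E^s$ is parallel along the weak stable leaves, and likewise $E^u$ is parallel along the weak unstable leaves. Over a closed orbit, the holonomy has no eigenvalue of modulus $1$, and $E^s$ and $E^u$ are its contracting and expanding subspaces.

Since $\pi_1(S)$ is abelian, the holonomies around $c_1$ and $c$, with their dynamical orientations, define commuting parallel automorphisms $H$ and $H'$ of $E_\rho|_S$. Let $H_<$ and $H_>$ be the contracting and expanding subbundles of $H$, and let $H'_>$ be the expanding subbundle of $H'$. These subbundles are parallel on $S$. By the previous paragraph, $E_\rho|_S=H_<\oplus H_>$, and
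\[
E^s=H_<\ \text{ on }c_1,\qquad E^s=H_>\ \text{ on }c_2,\qquad E^u=H'_>\ \text{ on }c.
\]
Looking at a point of $c\cap c_1$ and at a point of $c\cap c_2$, we find $H'_>\cap H_<=H'_>\cap H_>=0$. But $H'_>$ is invariant under $H$, so it is the sum of these two intersections. Hence $H'_>=0$ and all the eigenvalues of $H'$ have modulus less than $1$, which contradicts $\det H'=\pm1$.
\end{proof}

\begin{cor}\label{corBL}
The Bonatti--Langevin flow is not the base of an affine fibrewise Anosov flow.
\end{cor}
\begin{proof}
We recall the construction of \cite{BL}. One starts from a gradient-like flow on $\RR P^2$ with one source, one saddle and one sink, and removes discs around the source and the sink. This flow is lifted to a circle bundle with orientable total space, in such a way that the fibre over the saddle is a closed orbit. The two boundary tori are then glued by a map which exchanges the fibre and base directions, giving a transverse torus $S$.

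The fibres over the points where the two stable separatrices meet the entrance boundary are closed stable leaves $c_1,c_2$ of $S$. These separatrices close up, through the source, into an orientation-reversing loop of $\RR P^2$. The orientation of the fibre is therefore reversed along this loop, so $c_1$ and $c_2$ have opposite dynamical orientations. An unstable separatrix gives a closed unstable leaf, which after the gluing meets every fibre of the entrance torus. Proposition~\ref{obstruction} applies.
\end{proof}

\section{Examples of fibrewise Anosov flows}\label{secex}

\subsection{The model}
We first perform the surgery on two copies of the unit tangent bundle of the hyperbolic cylinder $\mathcal C:=\langle\gamma\rangle\backslash\HH^2$. We keep the notation $N$ for the image of the tube in $T^1\mathcal C$, which is a compact solid torus.

Fix a smooth function $u:[0,\infty)\to[-1,1]$ equal to $-1$ on $[0,\varepsilon/3]$ and to $1$ on $[2\varepsilon/3,\infty)$, with a single zero $r_0$, at which $u'(r_0)>0$. Let $V_-$ and $V_+$ be two copies of $T^1\mathcal C\setminus\{r<\varepsilon/4\}$. We endow them with the vector fields $Z_-$ and $Z_+$ which are equal to $X$ outside $N$, and are given on $N$ by
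\[
Z_-:=\partial_t-x\partial_x+u(r)y\partial_y,\qquad Z_+:=\partial_t-u(r)x\partial_x+y\partial_y.
\]
Along the boundary, $Z_-$ points out of $V_-$ and $Z_+$ points into $V_+$. We glue $\partial V_-$ to $\partial V_+$, together with the flat bundles, by
\begin{equation}\label{gluing}
\big((x,y,t),v\big)\longmapsto\big((x,y,-t),gv\big).
\end{equation}
By \eqref{propg}, this map conjugates the action of $\gamma$ to that of $\gamma^{-1}$, and it preserves $\Lambda$.

Using the flows to identify collars of the boundaries, we obtain a smooth manifold $V$ with a complete vector field $Z$ and a transverse torus $S$. It carries a flat $\CC^2$-bundle $E$ with a parallel lattice. We fix continuous norms on $E$ and on $\nu=TV/\RR Z$ which are those of Section~\ref{secgeo} outside the two tubes.

The function $a=xe^t$ is constant along the orbits of $Z_-$, lifted to $T^1\HH^2$. Hence the lines $L^u$ of \eqref{lines} are invariant on $V_-$. Similarly, $1/b=ye^{-t}$ is constant along the orbits of $Z_+$, so the lines $L^s$ are invariant on $V_+$.

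\begin{lemma}\label{halves}
The following holds in each of the bundles $\nu$ and $E$.
\begin{enumerate}
\item Over a point of $V_-$, the vectors with bounded backward orbit are exactly those of $L^u$. If the forward orbit of this point stays in $V_-$, then the non-zero vectors of $L^u$ have unbounded forward orbit.
\item Over a point of $V_+$, the vectors with bounded forward orbit are exactly those of $L^s$. If the backward orbit of this point stays in $V_+$, then the non-zero vectors of $L^s$ have unbounded backward orbit.
\end{enumerate}
Moreover, $Z$ has finitely many closed orbits.
\end{lemma}
\begin{proof}
Backward orbits of points of $V_-$ stay in $V_-$. Orbits outside the domain of the coordinates are geodesics which avoid $N$, and the other ones project to orbits of the planar system
\[
\dot x=-x,\qquad\dot y=u(r)y.
\]
On the axis $\{x=0\}$, the zeros of this system are the sink $0$ and the two saddles $(0,\pm r_0)$.

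We claim that a half-orbit contained in $V_-$ either eventually avoids $N$, or converges to one of the two closed orbits over the saddles. In negative time, $|x|\to\infty$ if $x\ne0$, and the orbit tends to a saddle if $x=0$. In positive time, $x\to0$. If $|y|>\varepsilon$ at some moment, then this remains true afterwards. Otherwise, the $\omega$-limit set is a compact connected invariant subset of $\{x=0,\ |y|\geq\varepsilon/4\}$, hence a saddle. This proves the claim.

The assertions of (1) only depend on the tails of the half-orbits. For a tail avoiding $N$, they follow from \eqref{rates}. Consider now a tail converging to a saddle.

We identify $\nu$ with the span of $\partial_x$ and $\partial_y$, so that $L^u=\RR\partial_y$. The $\partial_x$-component of a vector is multiplied by $e^{-s}$. On $L^u$, the infinitesimal rate of expansion is $\partial_y(u(r)y)$, which tends to $r_0u'(r_0)>0$. This proves (1) for $\nu$.

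For $E$ we use \eqref{normtube}. On a backward tail we have $a=0$ and $t\to-\infty$, so $v$ remains bounded if and only if $v_1=0$, that is, $v\in\CC(0,1)=L^u$. On a forward tail we have $t\to+\infty$, so the norm of $(a,1)$ tends to infinity.

The proof of (2) is the same after reversing time and exchanging $x$ with $y$, $a$ with $1/b$, and $v_1$ with $v_2$.

Finally, an orbit crosses $S$ at most once. A closed orbit is therefore either one of the four orbits over the saddles, or a closed geodesic of one of the two cylinders.
\end{proof}

The next lemma is the point where the unit $\zeta$ is used.

\begin{lemma}\label{transversality}
Over every point of $S$, in both $\nu$ and $E$, the line $L^u$ coming from $V_-$ is distinct from the line $L^s$ coming from $V_+$.
\end{lemma}
\begin{proof}
Let $(x,y,t)$ be a lift of a point of $\partial V_-$. By \eqref{gluing}, the function $a$ of $V_-$ and the function $c:=1/b$ of $V_+$ are given at this point by
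\[
(a,c)=e^t(x,y),\qquad x^2+y^2=\varepsilon^2/16.
\]
Thus $(a,c)$ are local coordinates on $S$, with values in $\RR^2\setminus\{0\}$. Since $\nu|_S\simeq TS$, the lines $\ker da$ and $\ker dc$ of $\nu$ are distinct.

In $E$, seen from $V_+$, the two lines are spanned by $g(a,1)=(-\bar\zeta,\zeta a)$ and by $(1,c)$. The determinant of these vectors is $-(\zeta a+\bar\zeta c)$. It does not vanish, because $\zeta$ and $\bar\zeta$ are linearly independent over $\RR$.
\end{proof}

\begin{rem}
If $g$ is replaced by $J$, or by any real antidiagonal matrix, the determinant becomes a real linear form in $(a,c)$, which vanishes somewhere on $S$. The factor $D(\zeta)$ can be seen as a bending along the axis of $\gamma$ in the sense of Thurston. Taking a unit as the bending parameter is what preserves the lattice.
\end{rem}

\begin{prop}\label{modelconst}
There are constants $T,K,T'$ such that $(C_1)$, $(C_2)$ and $(C_3)$ hold for $\nu$ and $E$, both for the flow of $Z$ on $V$ and for the geodesic flow.
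\end{prop}
\begin{proof}
We first claim that, over each point of $V$, no non-zero vector has a bounded orbit, some vector has an unbounded forward orbit, and some vector has an unbounded backward orbit. For an orbit contained in $V_-$ or in $V_+$, this is Lemma~\ref{halves}. For an orbit crossing $S$, the vectors with bounded backward and forward orbit form two lines by Lemma~\ref{halves}, and these lines are distinct by Lemma~\ref{transversality}.

By \eqref{rates}, condition $(C_1)$ holds with $T=3$ for the geodesic flow. Hence it holds at every point of $V$ whose orbit avoids the tubes during the times $[-3,3]$. The remaining points form a compact set. By the claim, each unit vector over this set satisfies $|\Phi^sv|>2$ for some $s$, and this is an open condition. By compactness, some $T\ge3$ works at all points.

For this $T$, condition $(C_2)$ holds for some $K\ge e^T$, by \eqref{rates} and compactness again.

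Finally, put $T_0:=2\ln K+1$. By \eqref{rates}, condition $(C_3)$ holds with $T'=T_0$ for the geodesic flow, and at every point of $V$ whose orbit avoids the tubes during $[-T_0,T_0]$. On the compact set of the remaining points, the claim provides a uniform $T'\ge T_0$.
\end{proof}

\subsection{General construction}\label{secgen}
We now insert copies of the model into closed manifolds, far from one another. We fix $R$ such that
\begin{equation}\label{choiceR}
R>2\max(T,T')+2,\qquad Ke^{2-R}<\sin\eta.
\end{equation}
By the {\em collar} of $\mathcal C$ we mean the closed $R$-neighbourhood of its closed geodesic.

\begin{lemma}\label{cover}
For every $n\ge1$, there is a connected finite cover $\Sigma$ of $\Sigma_*$ into which the collar of $\mathcal C$ lifts in $2n$ ways, as embedded and pairwise disjoint annuli.
\end{lemma}
\begin{proof}
By Scott's theorem \cite{Sco}, finitely generated subgroups of surface groups are separable, so any compact subset of $\mathcal C$ embeds in a finite cover of $\Sigma_*$ which is covered by $\mathcal C$. Let $\Sigma_1$ be such a cover for the collar. Since $b_1(\Sigma_1)\ge4$, there is a surjective morphism $\pi_1(\Sigma_1)\to\ZZ/2n\ZZ$ which kills $\gamma$. In the associated cover $\Sigma$, the preimage of the collar consists of $2n$ disjoint copies of it.
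\end{proof}

We label these collars $A_1^-,\dots,A_n^-,A_1^+,\dots,A_n^+$. Over each of them, $T^1\Sigma$ and its flat bundle are identified with the corresponding part of $T^1\mathcal C$ and its flat bundle. The identification is given by an element of $\Pi$, so it preserves $\Lambda$. For each $j$, we remove the solid tori $\{r<\varepsilon/4\}$ over $A_j^-$ and $A_j^+$, we replace $X$ by $Z_\pm$ over $A_j^\pm$, and we glue the two boundary tori and the flat bundles by \eqref{gluing}. This gives a closed connected manifold $M_n$, with a vector field $Z$ and transverse tori $S_1,\dots,S_n$.

We define $M'_n$ in the same way from two copies of $T^1\Sigma$, using only the collars $A_j^-$ in the first copy and only the collars $A_j^+$ in the second one.

Both manifolds carry a flat $\CC^2$-bundle $E$ with a parallel lattice, hence a representation $\rho$ of their fundamental group in $\GL(\Lambda)\simeq\GL_4(\ZZ)$. The part lying over $A_j^-\cup A_j^+$ is identified with a subset of $V$, and we give $\nu$ and $E$ the norms of the model there. Elsewhere we keep the norms of Section~\ref{secgeo}. From now on, the {\em tubes} are the $2n$ tubes in which the flow has been modified.

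\begin{prop}\label{hyperbolic}
On $M_n$ and on $M'_n$, the flow of $Z$ is Anosov, and the parallel transport of $E$ along it is hyperbolic.
\end{prop}
\begin{proof}
Consider an orbit segment of duration at most $2\max(T,T')$. If it avoids the tubes, it is an orbit segment of the geodesic flow. Suppose that it meets a tube over $A_j^-$ or $A_j^+$. The tubes lie over the $1$-neighbourhoods of the cores of the collars, and outside the tubes the base point moves at unit speed. By \eqref{choiceR}, the segment stays over $A_j^-\cup A_j^+$, so it is an orbit segment of the model, with the same normed bundles.

By Proposition~\ref{modelconst}, conditions $(C_1)$, $(C_2)$ and $(C_3)$ therefore hold at every point, for both $\nu$ and $E$. We conclude by Lemma~\ref{criterion}.
\end{proof}

\subsection{Transitivity}
On $M'_n$, an orbit which crosses one of the tori $S_j$ passes from the first copy to the second one and never comes back, so the flow is not transitive. The situation is different on $M_n$.

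\begin{prop}\label{transitive}
The flow of $Z$ on $M_n$ is transitive.
\end{prop}
\begin{proof}
Let $O\subset T^1\Sigma$ be the preimage of the closed orbit $O_*$ of Section~\ref{secgeo}. By the choice of $\varepsilon$, the preimage of $\mathcal K$ is disjoint from the tubes, so $Z=X$ near it. In particular, $O$ is a finite union of closed orbits of $Z$.

Let $q,q'\in O$ be at distance at most $3\delta$ in $T^1\Sigma$. By $(G_1)$, their orbits are joined in both directions by orbits of $X$ lying over $\mathcal K$. These are also orbits of $Z$, so $q$ and $q'$ belong to the same basic set. Since $O$ is $\delta$-dense in the connected manifold $T^1\Sigma$, the whole of $O$ lies in a single basic set $B$.

Let $\mathcal A$ be an attractor. It contains a weak unstable leaf and its closed orbits are dense in it, so it has infinitely many closed orbits. By Lemma~\ref{halves}, only finitely many closed orbits stay over the collars. Hence $\mathcal A$ contains a point $p$ whose base point is outside the collars.

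Let $p'$ be at distance at most $1$ from $p$. Its backward orbit is an orbit of $X$ during a time $R-2$. Take a vector $v$ in the unstable line of $Z$ in $\nu_{p'}$, and let $v^s$ be its component on the line $L^s$ of the geodesic flow. By \eqref{rates} and Lemma~\ref{criterion},
\[
e^{R-2}|v^s|\le|\Phi^{-(R-2)}v|\le K|v|.
\]
By \eqref{choiceR}, the intersection of the weak unstable plane of $Z$ with $X^\perp$ thus makes an angle less than $\eta$ with the strong unstable direction of $X$, on the whole unit ball around $p$.

We integrate this continuous line field inside the weak unstable leaf of $p$, and obtain a curve as in $(G_2)$ which is contained in $\mathcal A$. It meets $W^s_1(q)$ for some $q\in O$. The forward $X$-orbit of the intersection point lies over $\mathcal K$, so it is a $Z$-orbit, and it converges to the orbit of $q$. Therefore $q\in\mathcal A$ and $\mathcal A=B$.

The same argument in negative time shows that every repeller is equal to $B$. So $B$ is saturated by both weak foliations. It is then open and closed, and $B=M_n$.
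\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
For every $n\ge1$, the flows constructed on the closed $3$-manifolds $M_n$ and $M'_n$ are non-algebraic Anosov flows, and each of them is the base of an affine fibrewise Anosov flow with fibre $\TT^4$. The first one is transitive and the second one is not. Each of the two families contains infinitely many pairwise non-homeomorphic manifolds.
\end{theorem}
\begin{proof}
By Proposition~\ref{hyperbolic} and Lemma~\ref{reduction}, the flows are Anosov and are bases of affine fibrewise Anosov flows with fibre $\CC^2/\Lambda$. Transitivity has just been discussed. The graphs dual to the tori $S_j$ give $b_1(M_n)\ge n$ and $b_1(M'_n)\ge n-1$, which proves the last assertion.

Algebraic flows are transitive, so it only remains to see that the flow on $M_n$ is not algebraic. Let $\omega\in H^1(M_n,\RR)$ be the class dual to $S_1$, co-oriented by $Z$. It is non-negative on all the closed orbits, and it vanishes on those of $O$. Since closed orbits are dense, it is positive on one of them. These three properties are preserved by finite covers and by orbit equivalences.

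For the suspension of a hyperbolic automorphism of $\TT^2$, the first cohomology group is spanned by a class which is positive on all the closed orbits, so there is no class with these properties. For a finite cover of a geodesic flow, every closed orbit has a positive multiple which is freely homotopic to a negative multiple of a closed orbit, as one sees by rotating the unit vectors by an angle $\pi$. A class which is non-negative on all the closed orbits then vanishes on all of them. In both cases we get a contradiction.
\end{proof}

By Proposition~\ref{dimfibre}, the fibre $\TT^4$ cannot be replaced by a torus of smaller dimension. Larger fibres are obtained by taking direct sums.

\begin{cor}
For every $m\ge1$, there are both transitive and non-transitive Anosov flows in dimension $4m+3$ which are fibrewise Anosov flows, with fibre $\TT^{4m}$, over non-algebraic three-dimensional Anosov flows.
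\end{cor}
\begin{proof}
Consider the horizontal lifts to $Q(M_n,\rho^{\oplus m})$ and $Q(M'_n,\rho^{\oplus m})$. They are Anosov by Lemma~\ref{reduction}. The second one is not transitive, because its base is not. For the first one, the closed orbits are dense in the base, and over each of them the rational points of the fibres are periodic. Hence the closed orbits are dense in the connected manifold $Q(M_n,\rho^{\oplus m})$, and the flow is transitive.
\end{proof}

\section{Some open questions}

We do not know a description of all the three-dimensional Anosov flows which are bases of fibrewise Anosov flows. Our examples contain transverse tori, and the atoroidal case is left open:
\begin{itemize}
\item Is some Anosov flow on a closed hyperbolic $3$-manifold the base of a fibrewise Anosov flow? Is this true for all those which are not $\RR$-covered?
\end{itemize}

On the tori $S_j$, the closed stable leaves $\{y=0\}$ are disjoint from the closed unstable leaves $\{x=0\}$, so Proposition~\ref{obstruction} does not apply to them. This suggests the following:
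\begin{itemize}
\item Can a base contain a transverse torus on which a closed stable leaf meets a closed unstable leaf?
\end{itemize}

Finally, the proof of Lemma~\ref{transversality} uses a pencil of real $2\times2$ matrices, namely $a\zeta+c\bar\zeta$ acting on $\CC$, all of whose non-zero members are invertible. There is no such pencil in odd size, so the method only gives fibres whose dimension is a multiple of $4$.
\begin{itemize}
\item Is there a fibrewise Anosov flow over a non-algebraic three-dimensional flow whose fibre has dimension $d\equiv2\pmod4$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBGR} T.~Barthelm\'e, C.~Bonatti, A.~Gogolev, F.~Rodriguez Hertz, {\em Anomalous Anosov flows revisited}, Proc. Lond. Math. Soc. {\bf 122} (2021), 93--117.

\bibitem{BBY} F.~B\'eguin, C.~Bonatti, B.~Yu, {\em Building Anosov flows on $3$-manifolds}, Geom. Topol. {\bf 21} (2017), 1837--1930.

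\bibitem{BL} C.~Bonatti, R.~Langevin, {\em Un exemple de flot d'Anosov transitif transverse \`a un tore et non conjugu\'e \`a une suspension}, Ergodic Theory Dynam. Systems {\bf 14} (1994), 633--643.

\bibitem{Doe} C.~I.~Doering, {\em Persistently transitive vector fields on three-dimensional manifolds}, in Dynamical systems and bifurcation theory, Pitman Res. Notes Math. Ser. {\bf 160} (1987), 59--89.

\bibitem{FMP} S.~Fenley, K.~Mann, R.~Potrie, {\em Exotic codimension one Anosov flows}, arXiv:2605.25082.

\bibitem{FH} T.~Fisher, B.~Hasselblatt, {\em Hyperbolic flows}, European Mathematical Society, 2019.

\bibitem{Fla} B.~Flamencourt, {\em Locally conformally product structures}, Internat. J. Math. {\bf 35} (2024).

\bibitem{FW} J.~Franks, B.~Williams, {\em Anomalous Anosov flows}, in Global theory of dynamical systems, Lecture Notes in Math. {\bf 819} (1980), 158--174.

\bibitem{HT} M.~Handel, W.~P.~Thurston, {\em Anosov flows on new three manifolds}, Invent. Math. {\bf 59} (1980), 95--103.

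\bibitem{Kat} S.~Katok, {\em Fuchsian groups}, University of Chicago Press, 1992.

\bibitem{Man} R.~Ma\~n\'e, {\em Quasi-Anosov diffeomorphisms and hyperbolic manifolds}, Trans. Amer. Math. Soc. {\bf 229} (1977), 351--370.

\bibitem{PZ} N.~Paulet, D.~Zhang, {\em An obstruction to fiberwise Anosov flows over $3$-dimensional Anosov flows}, arXiv:2601.18487.

\bibitem{SS} R.~J.~Sacker, G.~R.~Sell, {\em Existence of dichotomies and invariant splittings for linear differential systems I}, J. Differential Equations {\bf 15} (1974), 429--458.

\bibitem{Sch} S.~Schwartzman, {\em Asymptotic cycles}, Ann. of Math. {\bf 66} (1957), 270--284.

\bibitem{Sco} P.~Scott, {\em Subgroups of surface groups are almost geometric}, J. London Math. Soc. {\bf 17} (1978), 555--565; correction, ibid. {\bf 32} (1985), 217--220.

\bibitem{Tom} P.~Tomter, {\em Anosov flows on infra-homogeneous spaces}, in Global analysis, Proc. Sympos. Pure Math. {\bf 14} (1970), 299--327.

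\bibitem{Zha} D.~Zhang, {\em Tomter's example revisited}, arXiv:2608.11097.

\end{thebibliography}

\end{document}
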